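# Tropical limits of normal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Griffiths Abel–Jacobi map commutes with tropicalization, for cycles of every dimension, in degenerations with smooth tropical limit. The growth of the archimedean height is given by a tropical linking number. We also settle a conjecture of Amini, Corey and Monin on the Johnson homomorphism, and make their comparison of two tropical Ceresa classes unconditional.

## 1. Introduction

By a theorem of Baker and Rabinoff [4], the Abel–Jacobi map of a degenerating curve specializes to the Abel–Jacobi map of its dual metric graph. Both sides of this statement exist in higher dimension. If a family of projective manifolds $\mathcal X_t$ has a smooth tropical limit $X$, the tropical homology groups $H_{a,b}(X)$ are the graded pieces of the limiting mixed Hodge structure [12]. The monodromy becomes the eigenwave $\phi:H_{a,b}\to H_{a+1,b-1}$ of Mikhalkin and Zharkov [18]. Amini, Corey and Monin [2] have attached to each homologically trivial tropical $p$-cycle an Abel–Jacobi invariant in the torus
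$$JH_{p+1,p}(X)=H_{p+1,p}(X,\mathbb R)/\phi\,H_{p,p+1}(X,\mathbb Z).$$

The relation of this invariant to that of Griffiths has, to our knowledge, been studied beyond curves only for the Ceresa cycle and the modified diagonal [7], [24]. Even for the Ceresa cycle, the comparison made in [2] depends on a conjectural formula for the Johnson homomorphism. In this article we prove the comparison for all cycles, and we decide the conjecture.

We consider two kinds of families of connected projective $n$-folds over a punctured disk:

- (A) families in $\mathbb P^r$ whose tropical limit $X$ is smooth in the sense of [12];
- (B) totally degenerate families of abelian varieties, for which $X$ is a tropical torus.

A finite base change only rescales $X$. We make one so as to have the semistable model of §2. Throughout, $\pm$ denotes a sign which depends only on dimensions and on orientation conventions.

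To state the results, let $H=H_{2p+1}(\mathcal X_t,\mathbb Z)$, with monodromy $T$. Suppose for the moment that the integral tropical homology of $X$ is torsion free. This holds in case (B) and for hypersurfaces [3]. Then the monodromy weight filtration is an integral filtration $L$ with
$$L_qH/L_{q-1}H=H_{2p+1-q,\,q}(X,\mathbb Z).$$
As a real torus, the intermediate Jacobian of $\mathcal X_t$ is $H_{\mathbb R}/H$. The subspace $L_pH_{\mathbb R}$ consists of the classes whose Hodge length tends to zero. The map $\phi^{-1}$ embeds $JH_{p+1,p}(X)$ in the quotient torus $H_{\mathbb R}/(H+L_pH_{\mathbb R})$.

**Theorem I.** *Let $Z_t$ be a family of homologically trivial $p$-cycles. Then $\operatorname{trop}Z$ is homologically trivial and, as $t\to0$ in a sector,*
$$AJ(Z_t)=\pm\,\phi^{-1}AJ(\operatorname{trop}Z)+O\big(1/|\log|t||\big)\quad\text{in }H_{\mathbb R}/(H+L_pH_{\mathbb R}).$$

The normal function of $Z$ has a topological invariant $\operatorname{cl}(Z)\in H/(T-1)H$. It determines the component of the Néron model [8] through which the normal function passes.

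**Theorem II.** *The class $\operatorname{cl}(Z)$ has a representative in $L_pH$. The image of any such representative in $JH_{p+1,p}(X)$ is $\pm AJ(\operatorname{trop}Z)$.*

When the tropical homology has torsion, versions of both theorems hold for $mZ$, where $m$ is an explicit integer which depends neither on $Z$ nor on the base change. These are Theorems 4.1 and 3.2.

Now let $Z'_t$ be a second homologically trivial family, of dimension $n-p-1$. In §5 we define a rational linking number $\lambda$ of two such tropical cycles, when the unions of cells of $X$ which carry them are disjoint.

**Theorem III.** *Under this disjointness hypothesis, the archimedean height pairing satisfies*
$$\langle Z_t,Z'_t\rangle=\pm\,\lambda(\operatorname{trop}Z,\operatorname{trop}Z')\,\log|t|+O(1).$$

No assumption on torsion is needed here. That the height grows like a multiple of $\log|t|$ is known [22], [5]; see also [21]. The new point is the combinatorial value of the coefficient, which for curves is due to Holmes and de Jong [11].

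Our last result concerns a closed oriented surface $\Sigma$ of genus $g\ge3$. Let $\beta_1,\dots,\beta_g$ be disjoint simple curves whose classes $b_i$ belong to a symplectic basis $a_i,b_i$ of $H_1=H_1(\Sigma,\mathbb Z)$. Put $B=\langle b_1,\dots,b_g\rangle$ and $\omega=\sum a_i\wedge b_i$. Let $\tau$ be the Johnson homomorphism, with values in $\wedge^3H_1/\omega\wedge H_1$. Let $\gamma,\gamma'$ be homologous nonseparating simple curves disjoint from the $\beta_i$. The conjecture of [2] is that
$$\tau(T_\gamma T_{\gamma'}^{-1})=\sum_i m_i\,a_i\wedge b_i\wedge[\gamma],\tag{1.1}$$
with coefficients $m_i\in\{0,\pm1\}$ which record the position of $\beta_i$. We define these coefficients in §6.

**Theorem IV.** *Formula (1.1) always holds modulo $\wedge^3B$. As an exact identity it fails in every genus $g\ge3$, whatever the coefficients. The tropical Ceresa classes of [7] and [2] nevertheless agree.*

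We now sketch the proofs. The tropical Abel–Jacobi invariant of a cycle is the homology class of the cone over it (§2). On the complex side, the cone corresponds to the restriction of the family to a circle $|t|=\text{const}$. We map a model of this restriction to $X$, and show in §3 that the cycle swept out by $Z_t$ has the cone as its leading term in the Leray spectral sequence. This gives Theorem II. In §4, Deligne's grading of the limiting mixed Hodge structure converts this topological statement into Theorem I. Theorems III and IV are proved in §5 and §6. Singular tropical limits and mixed characteristic are not treated.

## 2. Preliminaries

**Models.** After a base change, the family extends to a projective morphism $\mathcal X\to\Delta$ with $\mathcal X$ smooth and $\mathcal X_0$ reduced. It comes with a simple normal crossing divisor $D=\sum D_i$ which contains $\mathcal X_0$. In case (A), this is the model attached in [12] to a unimodular triangulation of $X$, and the horizontal $D_i$ are the coordinate hyperplane sections. In case (B) it is Mumford's model [19], and $D=\mathcal X_0$.

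The space $X$ is the compactified dual complex of $D$. Its points are the tuples $w_i\in[0,\infty]$ such that $\sum_i w_i\operatorname{ord}_{D_i}(t)=1$, the sum being over the vertical components, and such that the $D_i$ with $w_i>0$ meet.

For an open cell $\sigma$, let $\Lambda_\sigma$ be the cocharacter lattice of the ambient torus, or of the appropriate torus orbit if $\sigma$ lies at infinity. Let $\mathcal F_k(\sigma)\subset\wedge^k\Lambda_\sigma$ be the integral multitangent space. By definition $H_{k,q}(X,\mathbb Z)=H_q(X,\mathcal F_k)$. We use the following facts, which are proved in [12] in case (A) and are immediate in case (B).

- (a) The inclusion of the initial degeneration at $\sigma$ in its torus identifies its $k$-th integral homology with $\mathcal F_k(\sigma)$.
- (b) The limiting mixed Hodge structure on $H_k(\mathcal X_t,\mathbb Q)$ is of Hodge–Tate type, and its piece of weight $-2a$ has the dimension of $H_{a,k-a}(X,\mathbb Q)$.

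A family of $p$-cycles is an integral combination of irreducible closed analytic subsets of $\mathcal X$, of dimension $p+1$, which dominate $\Delta$. We shrink $\Delta$ when necessary.

**The tropical Abel–Jacobi map.** For a point $x$ of a chart of $X$, put $\hat x=(x,1)\in\Lambda_{\sigma,\mathbb R}\oplus\mathbb R$. Define
$$\tilde{\mathcal F}_{k+1}(\sigma)=\mathcal F_{k+1}(\sigma)\oplus\hat x\wedge\mathcal F_k(\sigma)\subset\wedge^{k+1}(\Lambda_\sigma\oplus\mathbb Z),$$
where $x$ is any lattice point in the affine span of $\sigma$. This does not depend on $x$. Contraction with the last coordinate gives an exact sequence of cosheaves
$$0\to\mathcal F_{k+1}\to\tilde{\mathcal F}_{k+1}\to\mathcal F_k\to0.\tag{2.1}$$

A tropical $p$-cycle is a chain $\alpha=\sum v_\rho\otimes\rho$, where $v_\rho$ is the weighted volume element of the polyhedron $\rho$. Its *cone* is the cycle
$$\tilde\alpha=\sum(\hat x\wedge v_\rho)\otimes\rho,\qquad x\in\rho.$$
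The coefficient does not depend on $x\in\rho$. For the cycles which occur below it is integral, by Lemma 3.1.

**Lemma 2.2.** *The connecting homomorphism of (2.1) is $\pm\phi$. Suppose that $\tilde\alpha$ is homologous in $C_p(X,\tilde{\mathcal F}_{p+1})$ to a cycle $s$ with coefficients in $\mathcal F_{p+1}$. Then $\alpha$ is homologically trivial, and $s$ represents $\pm AJ(\alpha)$.*

*Proof.* On simplices, with the vertices ordered by increasing sedentarity, the eigenwave is
$$\phi(v\otimes[x_0,\dots,x_q])=\big((x_1-x_0)\wedge v\big)\otimes[x_1,\dots,x_q],$$
where $x_0$ is projected to the stratum of $x_1$. Up to the choice of signs, $AJ(\alpha)$ is defined in [2] as the class of $\phi(\gamma)$, where $\partial\gamma=\alpha$.

Lift $v\otimes[x_0,\dots,x_q]$ to $(\hat x_0\wedge v)\otimes[x_0,\dots,x_q]$, and call this operation $l$. Then $l\partial-\partial l=\phi$, which proves the first assertion. Contracting the homology between $\tilde\alpha$ and $s$ gives $\alpha=\partial\gamma$ for an integral chain $\gamma$. Then $\tilde\alpha=l\alpha=\phi(\gamma)+\partial l\gamma$. Hence $s-\phi(\gamma)$ bounds in $\tilde{\mathcal F}_{p+1}$, and its class lies in $\phi H_{p,p+1}(X,\mathbb Z)$. ∎

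The description of $\phi$ as a connecting homomorphism is known; see [13] and [17].

**A model of the nearby fibers.** We use a version of A'Campo's model [1] which allows horizontal divisors. Let $\mathcal Y\to\Delta$ be proper, with $\mathcal Y$ smooth, and let $E=\sum E_j$ be a simple normal crossing divisor containing the support of $\mathcal Y_0$. Let $M_y$ be the monoid of germs at $y$ which are units off $E$. Define $\mathcal Y^\sharp$ to be the set of pairs $(y,h)$, where $y\in\mathcal Y_0$ and $h$ is a multiplicative map from $M_y$ to the closed unit disk such that
$$h(u)=u(y)/|u(y)|\quad\text{for units }u,\qquad|h(t)|=e^{-1}.$$

If the $z_j$ are local equations of the $E_j$ and $h_j=h(z_j)$, then $\mathcal Y^\sharp$ is locally the closed set of $(y,(h_j))$ defined by $z_j=|z_j|h_j$ and the condition on $t$. It is compact. It maps to $S^1$ by $\arg h(t)$, and to the compactified dual complex by
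$$\pi(y,h)=(-\log|h_j|)_j.$$

Let $\mathcal Y^{\log}$ be the real oriented blow-up of $\mathcal Y$ along the vertical $E_j$, and $\mathcal Y_0^{\log}$ its boundary. Keeping only the arguments of the vertical $h_j$ gives a proper map $\mathcal Y^\sharp\to\mathcal Y_0^{\log}$. Its fibers are products of a simplex and a polydisk, so it is an isomorphism on homology. These constructions are functorial for maps $\mathcal Y\to\mathcal X$ over $\Delta$ under which each local equation of a $D_i$ pulls back to an element of $M$ or to zero. In the latter case we put $h(0)=0$.

Write $\tilde V=\mathcal X^\sharp$, and let $V$ be its fiber over $1\in S^1$. The space $\mathcal X^{\log}$ is a fiber bundle over the real blow-up of $\Delta$ [20]. Hence $V$ and $\tilde V$ have the homology of $\mathcal X_t$ and of the restriction $\mathcal X_{S^1}$ of the family to a small circle.

The flow $h_i\mapsto e^{2\pi\sqrt{-1}\,\theta w_i}h_i$ on the vertical coordinates commutes with $\pi$ and covers the rotation of $S^1$. Its time one map $T$ is the monodromy. Thus the chain complex of $\tilde V$ may be replaced, compatibly with $\pi$, by the complex of pairs of chains of $V$ with
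$$\partial(u,v)=(\partial u+(T-1)v,\,-\partial v).\tag{2.3}$$

Take any triangulation of $X$ which refines its cells and is semialgebraic in the coordinates $e^{-w_i}$. Let $V_q$ and $\tilde V_q$ be the preimages of the $q$-skeleton. Let $L_q$ be the image of $H_*(V_q)$ in $H_*(V)$. The *leading term* of a relative cycle of $(V_q,V_{q-1})$, or of $(\tilde V_q,\tilde V_{q-1})$, is its relative homology class.

The next lemma puts in integral form the description of tropical homology by a Leray spectral sequence indicated in [12], together with the monodromy theorem of [18].

**Lemma 2.4.**

1. *We have $H_{q+k}(V_q,V_{q-1})=C_q(X,\mathcal F_k)$ and $H_{q+k}(\tilde V_q,\tilde V_{q-1})=C_q(X,\tilde{\mathcal F}_k)$, compatibly with boundaries up to sign. The map $T$ acts trivially on the first group, and the Wang sequence is (2.1).*
2. *The map $T-1$ sends $L_q$ to $L_{q-1}$, and acts on leading terms by $\pm\phi$.*
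3. *The spectral sequence of $V_\bullet$ degenerates rationally at $E^2$, and $L\otimes\mathbb Q$ is the monodromy weight filtration, reindexed.*
4. *Let $m_k$ be the order of the torsion subgroup of $\bigoplus_{a+b=k}H_{a,b}(X,\mathbb Z)$. If $x\in H_k(V_q)$ vanishes in $V$, then $m_kx$ vanishes in $V_{q+1}$.*

*Proof.* (1) Let $\sigma$ be an open cell, and $I$ the set of indices with $w_i>0$ on $\sigma$. Then $\pi^{-1}(\sigma)=\tilde V_\sigma\times\sigma$. Here $\tilde V_\sigma$ is the bundle of the arguments of those $h_i$, $i\in I$, for which $w_i<\infty$. Its base is the real blow-up of $\bigcap_I D_i$ along the other divisors. The product structure extends to a map $\tilde V_\sigma\times\bar\sigma\to\tilde V$.

Up to radial directions and collars, the fiber $V_\sigma\subset\tilde V_\sigma$ over $1\in S^1$ is the initial degeneration at $\sigma$. By (a), the arguments of the characters of the torus identify $H_k(V_\sigma)$ with $\mathcal F_k(\sigma)$, compatibly with passage to faces.

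Rotating one vertical $h_i$ with $i\in I$ gives $\tilde V_\sigma=S^1\times V_\sigma$. The circle has class $\hat x_i$, where $x_i$ is the corresponding vertex. Hence $H_k(\tilde V_\sigma)=\tilde{\mathcal F}_k(\sigma)$. Excision and the Künneth formula now give the relative groups.

On $V_\sigma\times\bar\sigma$, the map $T$ is homotopic to the identity over $\bar\sigma$: in its formula, move $w$ linearly to the vertex $x_i$. This proves the rest of (1). Since refining the triangulation does not change $E^2$, it does not change $L$.

(2) Let $b$ be a cycle of $V_q$. By (1), $(T-1)b=s-\partial u$, with $s$ in $V_{q-1}$ and $u$ in $V_q$. The pair $(u,b)$ lifts the leading term of $b$ to $\tilde{\mathcal F}$, and $\partial(u,b)=(s,0)$. Now apply Lemma 2.2.

(3) Degeneration follows from (b) by counting dimensions. On $H_k(V,\mathbb Q)$, the filtration $L_0\subset\dots\subset L_k$ then has the same graded dimensions as the weight filtration of $N=\log T$. By (2), $N^k$ factors through a map $Gr^L_k\to Gr^L_0$. Its rank is the common dimension of these two spaces. Therefore $L_0=\operatorname{im}N^k$ and $L_{k-1}=\ker N^k$. Repeat the argument on $L_{k-1}/L_0$.

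(4) The leading term of $x$ dies in $E^\infty$. By (3) it is torsion in $E^2=H_{k-q,q}(X,\mathbb Z)$. Multiply $x$ by the order of the torsion of this group. The result is homologous in $V_{q+1}$ to a class from $V_{q-1}$, which again vanishes in $V$. Induction on $q$ finishes the proof. ∎

If the tropical homology is torsion free, the differentials $d^r$ with $r\ge2$ vanish integrally. The filtration $L$ is then as described in §1.

## 3. Cycles

Let $Z$ be a family of $p$-cycles, and $Z_{S^1}$ the $(2p+1)$-cycle which it sweeps out in $\mathcal X_{S^1}$. We do not yet assume that $Z_t$ is homologically trivial.

**Lemma 3.1.** *For a suitable triangulation, the class of $Z_{S^1}$ is represented by a cycle $z$ of $\tilde V_p$, lying over the support of $Z$, whose leading term is $\pm\widetilde{\operatorname{trop}Z}$.*

*Proof.* We may assume that $Z$ is irreducible. Choose a resolution $g:\mathcal Y\to Z$, with a simple normal crossing divisor $E$ which contains the preimage of every $D_i\not\supset Z$. The dual complex $Y$ of $E$ has dimension at most $p$. The map $g^\sharp:\mathcal Y^\sharp\to\tilde V$ covers a map $Y\to X$ which is linear on cells. Choose the triangulation so that the images of the cells are subcomplexes. Then $g^\sharp$ takes values in $\tilde V_p$.

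We first observe that $\mathcal Y^\sharp$ is a manifold. The set $\{(z,h):z=|z|h,\ |h|\le1\}$ is homeomorphic to $\mathbb C$ by $\zeta=z+h$. In local coordinates with $t=\prod z_j^{n_j}$, the space $\mathcal Y^\sharp$ therefore becomes the hypersurface
$$\sum_{n_j>0}n_j\max(0,-\log|\zeta_j|)=1.$$
This is the boundary of a regular neighborhood of $\{\prod\zeta_j^{n_j}=0\}$, and we orient it as such. Over the points which lie on only one $E_j$, the map to $\mathcal Y_0^{\log}$ is an orientation preserving homeomorphism. It therefore has degree one. The manifold $\mathcal Y^{\log}$ is a homology between $\mathcal Y_0^{\log}$ and $\mathcal Y_{S^1}$. Hence $z=g^\sharp_*[\mathcal Y^\sharp]$ represents $Z_{S^1}$.

An open $p$-cell $\rho$ of $Y$ corresponds to a point of $\mathcal Y_0$ at which $p+1$ components $E_0,\dots,E_p$ meet. Over $\rho$, the manifold $\mathcal Y^\sharp$ is the open piece $(S^1)^{p+1}\times\rho$ on which all $0<|\zeta_j|<1$. An ordering of the $E_j$ orients both factors. The product orientation differs from the given one by a sign which depends only on $p$.

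Let $\mu_j\in\Lambda\oplus\mathbb Z$ record the orders along $E_j$ of the characters and of $t$. In case (A), the lattice $\Lambda$ is that of the torus orbit which contains the generic point of $Z$. The $j$-th circle maps to the class $\mu_j$, and $\rho$ maps to $X$ by $\hat x=\sum w_j\mu_j$. Thus the leading term of $z$ is
$$\pm\sum_\rho(\mu_0\wedge\dots\wedge\mu_p)\otimes g(\rho).$$

Cells on which $g$ is not injective contribute zero. On the others, $\mu_0\wedge\dots\wedge\mu_p=\hat x\wedge v_\rho$, where $v_\rho$ is the contraction of the left side with the last coordinate. When $\mathcal Y_0$ is reduced, $v_\rho$ is the image of the primitive volume element of $\rho$. The identity $\sum v_\rho\otimes g(\rho)=\operatorname{trop}Z$ is then the Sturmfels–Tevelev multiplicity formula, in the form given in [9].

In general $v_\rho$ is $\gcd(n_j)$ times that image. This factor is the number of copies of $\rho$ which appear after semistable reduction, so the identity persists. ∎

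Suppose now that $Z_t$ is homologically trivial. The chains whose boundary is a multiple of $Z_t$ define an extension of local systems
$$0\to H\to\mathcal E\to\mathbb Z\to0.$$
By definition, $\operatorname{cl}(Z)$ is the class of $(T-1)e$, for any lift $e$ of $1$. Sweeping a chain which represents $e$ around the circle shows that $\operatorname{cl}(Z)$ maps to $\pm[Z_{S^1}]$ under the injection
$$H/(T-1)H\hookrightarrow H_{2p+1}(\mathcal X_{S^1},\mathbb Z).$$

We prove the following version of Theorem II. Put $m=m_{2p}$.

**Theorem 3.2.** *The cycle $m\operatorname{trop}Z$ is homologically trivial. The class $\operatorname{cl}(mZ)$ is represented by a cycle of $V_p$ whose leading term represents $\pm AJ(m\operatorname{trop}Z)$.*

*Proof.* Write $z=(u,z^0)$ as in (2.3), with both chains in $V_p$. The cycle $z^0$ represents $\pm[Z_t]=0$. By Lemma 2.4(4), $mz^0=\partial\Gamma$ for a chain $\Gamma$ of $V_{p+1}$.

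Since $T$ acts trivially on $H_*(V_{p+1},V_p)$, we can write $(T-1)\Gamma=c-\partial u'$, with $c$ in $V_p$ and $u'$ in $V_{p+1}$. Then
$$mz+\partial(u',\Gamma)=(s,0),\qquad s=mu+c.\tag{3.3}$$
So $s$ is a cycle of $V_p$, and it represents $\pm\operatorname{cl}(mZ)$.

The pair $(u',\Gamma)$ is a relative cycle of $(\tilde V_{p+1},\tilde V_p)$. Taking leading terms in (3.3), we see that the leading term of $s$ is homologous to $\pm m\,\widetilde{\operatorname{trop}Z}$ in $C_p(X,\tilde{\mathcal F}_{p+1})$. Lemma 2.2 gives both assertions. ∎

In the torsion free case $m=1$. Two representatives of $\operatorname{cl}(Z)$ in $L_pH$ differ by an element $(T-1)x\in L_pH$. By Lemma 2.4(3), $N$ is injective on $Gr^L_qH$ for $q\ge p+1$. Hence $x\in L_{p+1}H$, and the two leading terms differ by an element of $\phi H_{p,p+1}(X,\mathbb Z)$. This proves Theorem II.

## 4. Limits

If $\partial\Gamma_t$ is an algebraic $p$-cycle, let $\beta(\Gamma_t)\in H_{\mathbb R}$ be the unique real class which has the same integrals as $\Gamma_t$ on $F^{p+1}H^{2p+1}(\mathcal X_t)$. Its image in the real torus is $AJ(\partial\Gamma_t)$. Theorem I is the torsion free case of the following statement.

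**Theorem 4.1.** *Over a sector, there is a continuous family of integral chains $\Gamma_t$ with $\partial\Gamma_t=mZ_t$, and a class $b\in L_{p+1}H_{\mathbb Q}$, such that*
$$\beta(\Gamma_t)=b+O\big(1/|\log|t||\big)\mod L_pH_{\mathbb R}.$$
*If $\bar b\in H_{p,p+1}(X,\mathbb Q)$ is the leading term of $b$, then $\phi(\bar b)$ represents $\pm AJ(m\operatorname{trop}Z)$.*

*Proof.* Twist $H$ so that it has weight $-1$. Its limiting weight filtration $M$ then has
$$M_0=L_{p+1},\qquad M_{-1}=M_{-2}=L_p.$$
Let $\mathcal E$ be the extension attached to $mZ$. By Theorem 3.2 there is an integral lift $e$ of $1$ such that $(T-1)e\in L_p$ has leading term $\pm AJ(m\operatorname{trop}Z)$. Let $\Gamma_t$ represent $e$.

The map $T-1:M_0\to M_{-2}$ is onto. Choose $b\in M_0H_{\mathbb Q}$ with $(T-1)b=(T-1)e$. Lemma 2.4(2) gives the assertion about $\phi(\bar b)$. The element $e_\infty=e-b$ is killed by $N$.

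It remains to prove the estimate. The variation $\mathcal E$ is admissible [25]. Let $W$ be its weight filtration and $F_\infty$ its limiting Hodge filtration. By a theorem of Deligne [15, Appendix], $W$ has a grading which preserves $F_\infty$ and relative to which $N=N_0+N_{-2}+\cdots$ has no component of degree $-1$. Here the only weights are $0$ and $-1$, so $N$ commutes with this grading. The lift $e_F$ of $1$ which has degree zero therefore satisfies
$$e_F\in F^0_\infty,\qquad Ne_F=0.$$

Write $t=e^{2\pi iz}$ and $y=\operatorname{Im}z$, with $\operatorname{Re}z$ bounded. Extend $e_F$ to a holomorphic section of $F^0$ in the canonical extension which lifts $1$. In a flat frame this section is
$$e_F(z)=e^{zN}\big(e_F+O(t)\big)=e_F+O(|t|\,y^c)$$
for some $c$. By definition $\beta(\Gamma_t)\equiv e-e_F(z)$ modulo $F^0H$. Hence
$$\beta(\Gamma_t)-b\equiv(e_\infty-e_F)+O(|t|\,y^c)\mod F^0H.$$

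We now use Schmid's estimate [23]: relative to a splitting $v=\sum v_k$ of $M$, the Hodge norm satisfies $\|v\|^2\asymp\sum y^{k+1}|v_k|^2$. The constant vector $e_\infty-e_F$ lies in $\ker N\subset M_{-2}$, so its norm is $O(y^{-1/2})$.

In weight $-1$, the norm of a real vector is $\sqrt2$ times its distance from $F^0$. Therefore $\|\beta(\Gamma_t)-b\|=O(y^{-1/2})$. By Schmid's estimate again, the components of this vector of weight $k\ge0$ are $O(1/y)$. ∎

## 5. Heights

In this section all coefficients are rational. Let $Z$ and $Z'$ be homologically trivial, of dimensions $p$ and $p'=n-p-1$. Let $K\subset X$ be the image under $\pi$ of the part of $\tilde V$ over the support of $Z$. It is the union of the closed cells indexed by the strata of $\mathcal X_0$ which $Z$ meets. Define $K'$ in the same way. The hypothesis of Theorem III is that $K\cap K'=\emptyset$.

Write $\mathcal F^k$ and $\tilde{\mathcal F}^k$ for the dual sheaves. Tropical Poincaré duality [13] pairs $H^q(O,\mathcal F^k)$ perfectly with $H_c^{n-q}(O,\mathcal F^{n-k})$, for $O=X$ and $O=X\setminus K'$. By (2.1) and the five lemma, the cup product
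$$H^q(X,X\setminus K';\tilde{\mathcal F}^k)\times H^{n-q}(K',\tilde{\mathcal F}^{n+1-k})\to H^n(X,\tilde{\mathcal F}^{n+1})=\mathbb Q\tag{5.1}$$
is also perfect. The cone of $\operatorname{trop}Z'$ thus has a dual class
$$u'\in H^{p+1}(X,X\setminus K';\tilde{\mathcal F}^{p+1}).$$

Since $\phi:H_{p,p+1}\to H_{p+1,p}$ is onto, the cone of $\operatorname{trop}Z$ is the boundary of a chain $\xi\in C_{p+1}(X,\tilde{\mathcal F}_{p+1})$. Define
$$\lambda(\operatorname{trop}Z,\operatorname{trop}Z')=\langle u',\xi\rangle.$$
The cone of $\operatorname{trop}Z'$ bounds for the same reason, so this number does not depend on $\xi$.

*Proof of Theorem III.* The height is that of Hain's biextension [10], a subquotient of $H_{2p+1}(\mathcal X_t\setminus|Z'_t|,|Z_t|)$. By [22] and [5] it equals $\pm\mu\log|t|+O(1)$, where $\mu$ is obtained as follows. Choose a lift of $1$ whose image under $N$ has weight $-2$. Then this image is $\mu$ times the generator.

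Such a lift is given by a chain $\Gamma$ which avoids $Z'_t$ and whose class in $\mathcal E$ is invariant under $T$. One exists by §4. Then $\mu$ is, up to sign, the linking number of $(T-1)\Gamma$ with $Z'_t$. Sweeping $\Gamma$ around the circle shows that $\pm\mu$ is the linking number of $Z_{S^1}$ and $Z'_{S^1}$ in $\mathcal X_{S^1}$.

We compute this number in $\tilde V$. Let $z,z'$ be the cycles of Lemma 3.1. Let
$$U\in H^{2p+2}(\tilde V,\tilde V\setminus\pi^{-1}K')$$
be the pullback of the cycle class of $Z'$ with supports. The homology between $z$ and $Z_{S^1}$ lies over $Z$, and so avoids $Z'$. Hence $\mu=\pm\langle U,c\rangle$ for every chain $c$ with $\partial c=z$. Lefschetz duality in $\mathcal X^{\log}$, followed by passage to the boundary, gives
$$\langle U\cup\eta,[\tilde V]\rangle=\pm\langle\eta,z'\rangle,\qquad\eta\in H^{2p'+1}(\pi^{-1}K').\tag{5.2}$$

We can choose $c$ in $\tilde V_{p+1}$. Indeed, by (3.3), $mz$ is homologous there to $s$. In $H$ we have $s=(T-1)b$ for a cycle $b$ of $V_{p+1}$. By Lemma 2.4(1) and (4), this equality already holds in the homology of $V_{p+1}$. Finally, $(T-1)b$ bounds in $\tilde V_{p+1}$. The leading term of such a chain $c$ is, up to sign, an admissible choice of $\xi$.

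The cup product pairs the Leray spectral sequences of the two groups in (5.2). On $E_2$ this pairing is (5.1), by Lemma 3.1 applied to $\mathcal X$ itself. It is therefore perfect on every later page.

Since $z'$ lies over the $p'$-skeleton, (5.2) shows that $U$ has Leray filtration at least $n-p'=p+1$. It also shows that the leading term of $U$ equals $\pm u'$ modulo the images of the differentials. These images annihilate $\xi$, which is the leading term of an actual relative cycle. Therefore $\langle U,c\rangle=\pm\langle u',\xi\rangle$. ∎

## 6. Dehn twists

We keep the notation of Theorem IV. Cutting $\Sigma$ along the $\beta_i$ gives a sphere $P$ with $2g$ holes $\beta_i^\pm$. For an oriented simple curve $\gamma\subset P$, let $\epsilon_i^\pm(\gamma)$ be $1$ if the hole $\beta_i^\pm$ lies to its left, and $0$ otherwise. With the holes suitably labelled, $[\gamma]=\sum(\epsilon_i^+-\epsilon_i^-)b_i$. For homologous curves $\gamma,\gamma'$ we may therefore put
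$$m_i=\epsilon_i^+(\gamma)-\epsilon_i^+(\gamma')=\epsilon_i^-(\gamma)-\epsilon_i^-(\gamma')\in\{0,\pm1\}.$$
We normalize the sign of $\tau$ so that Johnson's formula for a bounding pair has the sign of (1.1).

For $x$ in the commutator subgroup of $\pi_1(\Sigma)$, let $\{x\}\in\wedge^2H_1/\omega$ be its class modulo triple commutators. The following lemma is close to the formulas of Kawazumi and Kuno [16]. We include a direct proof.

**Lemma 6.1.** *For homologous nonseparating simple curves,*
$$\tau(T_\gamma T_{\gamma'}^{-1})=\pm[\gamma]\wedge\{\gamma\gamma'^{-1}\}.$$

*Proof.* A change of the paths to the base point alters $\{\gamma\gamma'^{-1}\}$ by an element of $[\gamma]\wedge H_1$, so the right side is well defined. By [14], $\gamma'=f(\gamma)$ for some $f$ in the Torelli group. Hence
$$\tau(T_\gamma T_{\gamma'}^{-1})=\tau(T_\gamma fT_\gamma^{-1}f^{-1})=(T_\gamma-1)\tau(f).$$
On $\wedge^3H_1$, the operator $T_\gamma-1$ is, up to sign, contraction with $[\gamma]$ followed by exterior multiplication by $[\gamma]$. By the definition of $\tau$, the contraction of $\tau(f)$ with $[\gamma]$ is $\pm\{f(\gamma)\gamma^{-1}\}$. ∎

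*Proof of Theorem IV.* Let $x_i^\pm\in\pi_1(P)$ be loops around the holes. In $H_1(P)$,
$$\gamma\gamma'^{-1}=\sum m_i(x_i^++x_i^-).$$
Commutators of $\pi_1(P)$ have their classes in $\wedge^2B$. In $\pi_1(\Sigma)$, the product $x_i^+x_i^-$ is the commutator of $x_i^+$ with a loop which crosses $\beta_i$ once and crosses no other $\beta_j$. Its class is $\pm a_i\wedge b_i$ modulo $\wedge^2B$, with a sign fixed by the orientation of $\Sigma$. Lemma 6.1 now gives (1.1) modulo $\wedge^3B$.

For the counterexample, write $x_i=x_i^+$, and take the standard simple curves $\gamma=x_1x_2$ and $\delta=x_2x_3$ in $P$. Put $\gamma'=T_\delta(\gamma)$. It is homologous to $\gamma$ and disjoint from the $\beta_i$. The twist $T_\delta$ fixes $x_1$ and conjugates $x_2$ by $\delta^{\pm1}$. So $\{\gamma\gamma'^{-1}\}=\pm b_2\wedge b_3$, and
$$\tau(T_\gamma T_{\gamma'}^{-1})=\pm\,b_1\wedge b_2\wedge b_3.$$
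This is the known value of $\tau$ on a simply intersecting pair map [6]. On the other hand, every basis monomial which occurs in $\omega\wedge H_1$, or on the right side of (1.1), contains some $a_i\wedge b_i$. Thus (1.1) fails for every choice of the coefficients and of the $a_i$.

Finally, let $G$ be a metric graph of genus $g$ with integral edge lengths $\ell(e)$. Let $\Sigma$ be the boundary of a thickening of $G$, with a curve $\gamma_e$ for each edge, and put $T_G=\prod T_{\gamma_e}^{\ell(e)}$. Choose a spanning tree, and let the $\beta_i$ be the curves of the edges $e_i$ outside it.

The class of [7] is represented by $\tau(T_G\,\iota\,T_G^{-1}\iota^{-1})$, where $\iota$ is a hyperelliptic involution. It is compared with the class of [2] through the map
$$(H_1\wedge B\wedge B)/\wedge^3B\to H_{2,1}(\operatorname{Jac}G),\qquad a\wedge b\wedge b'\mapsto a\otimes(b\wedge b').$$

Choose $\iota$ so that it preserves each $\beta_i$ and exchanges its two sides. The commutator above is a product of conjugates of the elements $T_{\gamma_e}T_{\iota\gamma_e}^{-1}$, each taken $\ell(e)$ times. The conjugating twists act trivially on $B$ and on $H_1/B$, and hence on the displayed quotient. The edges $e_i$ and the separating edges contribute zero.

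Let $e$ be any other edge. Orient $\gamma_e$ so that the source of $e$ is on its left, and let $\gamma'$ be $\iota\gamma_e$ with the reverse orientation. Then $\epsilon_i^\pm(\gamma')=1-\epsilon_i^\mp(\gamma_e)$, so that
$$m_i(e)=\epsilon_i^+(\gamma_e)+\epsilon_i^-(\gamma_e)-1.$$
This is $1$ if both ends of $e_i$ lie on the source side of $e$ in the tree, $-1$ if both lie on the target side, and $0$ otherwise. By the first part of the proof, the class of [7] maps to
$$\pm\sum_{e,i}\ell(e)\,m_i(e)\;a_i\otimes(b_i\wedge[\gamma_e]).$$
Here $[\gamma_e]$ corresponds to the unit tangent vector of $e$ in $\operatorname{Jac}G$. This sum is the explicit formula, proved unconditionally in [2], for the unpointed tropical Ceresa class. ∎
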